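\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\Ai{\operatorname{Ai}}
\def\Bi{\operatorname{Bi}}

\begin{document}

\title[Enveloping expansions for zeros and critical values]{Enveloping expansions for the zeros and critical values\\ of solutions of second-order differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the enveloping property, established by Nemes for the zeros of the Airy functions and of cylinder functions of small order, is a general feature of second-order linear differential equations. Let $q$ be real, even and analytic at infinity, with $q(\infty)=1$. Then the McMahon-type expansion of the zeros of the solutions of $y''+qy=0$ either converges, or envelops the zeros at all sufficiently high orders. In the latter case the ratio of the error to the first neglected term has a universal asymptotic form, uniformly in the zero. If $q$ is a Stieltjes function of $x^2$, the expansion is enveloping at every order. Both results extend to the slopes at the zeros. We also prove the remaining conjectures of Fabijonas and Olver, which concern the critical points and critical values of the Airy functions.
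\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a real continuous function on a half-line, with $q(x)\sim 1+q_1x^{-2}+q_2x^{-4}+\cdots$ as $x\to+\infty$, and consider
\begin{equation}\label{ode}
y''+q(x)y=0.
\end{equation}
Under the hypotheses used below, the zeros $x_k$ of a non-trivial real solution have an expansion
\begin{equation}\label{mcmahon}
x_k\sim w_k+\sum_{n=1}^\infty\frac{c_n}{w_k^{2n-1}},\qquad w_k=k\pi+\delta ,
\end{equation}
as $k\to+\infty$. Only $\delta$ depends on the solution. The choice $q=1+(\frac14-\nu^2)x^{-2}$ gives McMahon's series \cite{McMahon} for the zeros of the cylinder functions of order $\nu$. The radial Mathieu and spheroidal equations can also be brought to this form.

We say that an expansion \emph{envelops at order $N$} if the error made by omitting the terms with $n\ge N$ equals $\vartheta$ times the term with $n=N$, where $0\le\vartheta\le1$. It does so \emph{strictly} if that term is non-zero and $0<\vartheta<1$. Consecutive partial sums then enclose the quantity being approximated.

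At low orders, inequalities of this kind were obtained by F\"orster and Petras \cite{FP} for $J_\nu$, and by Pittaluga and Sacripante \cite{PS} for the Airy functions. Nemes \cite{Nemes} proved enveloping at every order for the cylinder functions with $|\nu|<\frac12$ and for the zeros of the Airy functions. This settled a conjecture of Elbert and Laforgia \cite{EL} and one of Fabijonas and Olver \cite{FO}. He later treated the generalised trigonometric integral \cite{Nemes2}. These arguments rest on special properties of the functions concerned, and in \cite[\S6]{Nemes} it is asked what happens for other values of $\nu$.

Our first theorem shows that no special property is needed at high orders. The precise meaning of $w_k$ is given in Section \ref{S2}.

\begin{theorem}\label{T1}
Let $q$ be real and continuous on $[a,+\infty)$, $a>0$, and let $q(x)=1+\sum_{n\ge1}q_nx^{-2n}$ with a convergent series for large $x$. Then exactly one of the following holds.
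\begin{itemize}
\item[(i)] The series \eqref{mcmahon} converges to $x_k$ whenever $w_k$ is sufficiently large.
\item[(ii)] The series diverges, and there is an $N_0$ such that it envelops strictly at every order $N\ge N_0$, for every real solution and every zero with $w_k>0$.
\end{itemize}
\end{theorem}

The second theorem gives an infinite-dimensional class of equations for which enveloping starts at the first order.

\begin{theorem}\label{T2}
Let $q(x)=1+\int_{[0,\infty)}(x^2+s)^{-1}\d\sigma(s)$ for $x>0$, where $\sigma$ is a non-negative measure with finite moments of all orders. Then \eqref{mcmahon} envelops at every order $N\geq1$, for every real solution and every zero with $w_k>0$. So do the corresponding expansions of $x_k^2$ and of the slopes $|y'(x_k)|$.
\end{theorem}

A point mass at $s=0$ gives back the cylinder functions with $|\nu|<\frac12$, and also covers purely imaginary $\nu$.

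We turn to the Airy functions. Let $a_k$, $b_k$, $a'_k$, $b'_k$ be the $k$th negative zeros of $\Ai$, $\Bi$, $\Ai'$, $\Bi'$, and put $t_k=\frac38\pi(4k-1)$ and $t'_k=\frac38\pi(4k-3)$. In the notation of \cite[\S9.9(iv)]{DLMF}, we have $a_k=-T(t_k)$, $b_k=-T(t'_k)$ and
\begin{equation}\label{six}
\begin{aligned}
a'_k&=-U(t'_k), & \Ai'(a_k)&=(-1)^{k-1}V(t_k), & \Ai(a'_k)&=(-1)^{k-1}W(t'_k),\\
b'_k&=-U(t_k), & \Bi'(b_k)&=(-1)^{k-1}V(t'_k), & \Bi(b'_k)&=(-1)^{k}W(t_k),
\end{aligned}
\end{equation}
where
\begin{align}
U(t)&\sim t^{2/3}\left(1-\frac{7}{48t^2}+\frac{35}{288t^4}-\frac{181223}{207360t^6}+\cdots\right),\label{Uexp}\\
V(t)&\sim \pi^{-1/2}t^{1/6}\left(1+\frac{5}{48t^2}-\frac{1525}{4608t^4}+\cdots\right),\label{Vexp}\\
W(t)&\sim \pi^{-1/2}t^{-1/6}\left(1-\frac{7}{96t^2}+\frac{1673}{6144t^4}-\frac{84394709}{26542080t^6}+\cdots\right).\label{Wexp}
\end{align}
Guided by the signs of the computed coefficients, Fabijonas and Olver \cite{FO} proposed for these six sequences the analogue of their conjecture on $a_k$ and $b_k$.

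\begin{conjecture}\label{C}
The expansions of the six sequences in \eqref{six} are enveloping at every order.
\end{conjecture}

This was left open in \cite[\S6]{Nemes}. For $U$ and $W$ there is a real obstacle: the function that interpolates the critical points has a branch point in the right half-plane, where the method of \cite{Nemes} needs analyticity.

\begin{theorem}\label{T3}
Conjecture \ref{C} is true. The enveloping is strict for all $k\ge1$ and all $N\ge1$.
\end{theorem}

Interpolating the zeros by the inverse of the phase function, and applying Cauchy's formula to this inverse, are ideas that we take from \cite{Nemes}. The main new ingredients are a reflection identity for the inverse phase (Lemma \ref{L31}), an inequality for a product of two solutions (Lemma \ref{L42}), and a treatment of the branch cut just mentioned (Lemmas \ref{L51} and \ref{L52}).

Among earlier results for general equations, the closest are the complete monotonicity theorems of Hartman \cite{Hartman} and of Lorch and Szego \cite{LS}, and the estimates of Olde Daalhuis and Olver \cite{OO} and of Costin and Kruskal \cite{CK} for truncated expansions of the solutions themselves. Zeros and critical values are interpolated by Hardy field methods in \cite{ADH}. As far as we know, none of these works gives enveloping for the zeros.

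Section \ref{Section2label} contains sharper forms of the three theorems. They are proved in Sections \ref{S3}--\ref{S5}, and Section \ref{S6} discusses their scope.

\section{Main results}\label{S2}\label{Section2label}

Since $q-1$ is integrable at infinity, \eqref{ode} has unique solutions $y_\pm(x)=\e^{\pm\im x}(1+o(1))$. They are complex conjugate for real $x$, and $y_+'y_--y_+y_-'=2\im$. We write
\begin{equation}\label{phase}
y_\pm=\omega^{-1/2}\e^{\pm\im\Theta},\qquad \omega=\frac1{y_+y_-}=\Theta'>0,\qquad \lim_{x\to+\infty}(\Theta(x)-x)=0 .
\end{equation}
Let $X$ be the inverse of the phase function $\Theta$. We call $w$ \emph{admissible} if it is positive and lies in the range of $\Theta$.

Every real solution is a multiple of some $y=\omega^{-1/2}\sin(\Theta-\delta)$. The zeros of $y$ are $x_k=X(w_k)$ with $w_k=k\pi+\delta$, and $|y'(x_k)|=X'(w_k)^{-1/2}$. To handle zeros, their powers and the slopes together, we define, for real $\alpha$ and $\beta$,
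\[
F(w)=F_{\alpha,\beta}(w)=\left(\frac{X(w)}{w}\right)^{\alpha}X'(w)^{-\beta}.
\]
This function has an asymptotic expansion in even powers of $1/w$, and we define the remainders $R_N$ by
\begin{equation}\label{Fexp}
F(w)=1+\sum_{n=1}^{N-1}\frac{f_n}{w^{2n}}+R_N(w),\qquad N\ge1 .
\end{equation}
For $(\alpha,\beta)=(1,0)$ we have $f_n=c_n$. The squares of the zeros correspond to $(2,0)$ and the slopes to $(0,\frac12)$.

Under the hypothesis of Theorem \ref{T1}, the solutions $y_\pm$ can be continued along large circular arcs to the positive imaginary axis. We shall see that
\begin{equation}\label{kappa}
\kappa=\Im\frac{y_-(\im\tau)}{y_+(\im\tau)}
\end{equation}
does not depend on $\tau$ when $\tau$ is large. Up to normalisation, $\kappa$ is the Stokes multiplier of \eqref{ode}. For the cylinder functions, $\kappa=\cos(\pi\nu)$ (see \cite[\S3]{Nemes}).

\begin{theorem}\label{TA}
Let $q$ be as in Theorem \ref{T1} and let $(\alpha,\beta)\ne(0,0)$. If $\kappa=0$, then $1+\sum f_nw^{-2n}$ converges to $F(w)$ for large $w$.

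Suppose that $\kappa\neq0$. Put $(\gamma,j)=(\beta,0)$ if $\beta\ne0$, and $(\gamma,j)=(\frac12\alpha,1)$ if $\beta=0$. Then
\begin{equation}\label{late}
f_n=(-1)^{n-1}\frac{2\kappa\gamma}{\pi}\,\frac{\Gamma(2n-j)}{2^{2n-j}}\,(1+o(1))
\end{equation}
as $n\to+\infty$, and
\begin{equation}\label{universal}
R_N(w)=\frac{f_N}{w^{2N}}\,\frac{w^2}{w^2+N^2}\,(1+o(1))
\end{equation}
as $N\to+\infty$, uniformly for all admissible $w$. There is an $N_0$ such that \eqref{Fexp} envelops strictly for all $N\ge N_0$ and all admissible $w$.
\end{theorem}

Theorem \ref{T1} is the case $(\alpha,\beta)=(1,0)$. By \eqref{universal}, the error at the least term, $N\approx w$, is asymptotically one half of the first neglected term.

\smallskip
\paragraph{\textbf{Remark.}} Theorem \ref{TA} also applies to critical points, and more generally to the zeros of $v=y'+ry$, where $r$ is real, odd and analytic at infinity. Put $D=q+r^2-r'$. A calculation gives
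\[
v''-\frac{D'}{D}v'+\left(q-2r'+r\frac{D'}{D}\right)v=0 .
\]
On a half-line where $q$ and $r$ are analytic and $D>0$, the function $D^{-1/2}v$ therefore satisfies an equation of the kind considered in Theorem \ref{T1}.
\smallskip

Let $\mathcal S$ be the set of functions $\int_{[0,\infty)}(x^2+s)^{-1}\d\mu(s)$, where $\mu$ is a non-negative measure with finite moments of all orders. Examples are $x^{-2}$, $(x^2+1)^{-1}$, $\log(1+x^{-2})$ and $x^{-1}\arctan(x^{-1})$.

\begin{theorem}\label{TB}
Let $q=1+g$ with $g\in\mathcal S$. Then every $w>0$ is admissible, and the functions
\[
\omega(x)-1,\qquad 1-\frac{\Theta(x)}{x},\qquad F_{\alpha,\beta}(w)-1,\qquad 1-F_{-\alpha,-\beta}(w)
\]
belong to $\mathcal S$ whenever $0\le\alpha\le2$ and $0\le\beta\le1$. Their expansions envelop at every order on the whole positive axis. For $\Re w>0$, the remainders of $F_{\alpha,\beta}$ and of $F_{-\alpha,-\beta}$ satisfy
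\begin{equation}\label{complexbound}
|R_N(w)|\le\frac{|f_N|}{|w|^{2N}}\times\begin{cases}1&\text{ if }\;|\arg w|\le\frac\pi4,\\ |\csc(2\arg w)|&\text{ if }\;\frac\pi4<|\arg w|<\frac\pi2.\end{cases}
\end{equation}

Conversely, let $g\in C^2(0,\infty)$ be real, with $g\sim\sum_{n\ge1}q_nx^{-2n}$ and with $g'$ and $g''$ integrable at infinity. If $\omega-1\in\mathcal S$ for each of the coefficients $q(x)=1+\lambda^{-2}g(x/\lambda)$, $\lambda>0$, then $g\in\mathcal S$.
\end{theorem}

Theorem \ref{T2} is contained in this result. The coefficients in the converse come from rescaling the equations $y''+(\lambda^2+g)y=0$, and $\mathcal S$ is invariant under this rescaling. Thus $\mathcal S$ is exactly the class of those $g$ for which $\omega-1\in\mathcal S$ at every energy $\lambda^2$.

To describe the Airy functions, let a superscript $(\nu)$ refer to $q=1+(\frac14-\nu^2)x^{-2}$, and recall that $\Theta^{(\nu)}(0+)=(\frac12\nu-\frac14)\pi$ for $\nu\ge0$ \cite[\S2]{Nemes}. If $z>0$ and $x=\frac23z^{3/2}$, then \cite[\S\S9.6--9.7]{DLMF}
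\begin{equation}\label{airybessel}
\begin{aligned}
\Ai(-z)-\im\Bi(-z)&=\pi^{-1/2}z^{-1/4}\e^{-\pi\im/4}\,y_+^{(1/3)}(x),\\
\Bi'(-z)+\im\Ai'(-z)&=\pi^{-1/2}z^{1/4}\e^{-\pi\im/4}\,y_+^{(2/3)}(x).
\end{aligned}
\end{equation}
From \eqref{phase}, \eqref{airybessel} and the Wronskian $\Ai\Bi'-\Ai'\Bi=1/\pi$, the relations \eqref{six} hold exactly when we set $w=\frac23t$ and
\begin{equation}\label{TUVW}
\begin{aligned}
T(t)&=t^{2/3}F^{(1/3)}_{2/3,0}(w),& V(t)&=\pi^{-1/2}t^{1/6}F^{(1/3)}_{1/6,1/2}(w),\\
U(t)&=t^{2/3}F^{(2/3)}_{2/3,0}(w),& W(t)&=\pi^{-1/2}t^{-1/6}F^{(2/3)}_{-1/6,1/2}(w).
\end{aligned}
\end{equation}
Here $T$ and $V$ are defined for $t>0$, and $U$ and $W$ for $t>\frac\pi8$.

\begin{theorem}\label{TC}
The expansion \eqref{Vexp} envelops strictly at every order for all $t>0$. The expansions \eqref{Uexp} and \eqref{Wexp} envelop strictly at every order for all $t\ge\frac38\pi$.
\end{theorem}

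The smallest argument that occurs in \eqref{six} is $t_1'=\frac38\pi$, so Theorem \ref{T3} follows. Some restriction on $t$ is necessary for $U$. Indeed, $U(t)\to0$ as $t\to\frac\pi8$, so that $|R_1|\to1$, while $\frac7{48}(\frac\pi8)^{-2}<0.95$.

\section{Proof of Theorem \ref{TA}}\label{S3}

We first find the exponentially small imaginary part of $F$ on the imaginary axis.

\begin{lemma}\label{L31}
The function $F$ extends analytically to all large $w$ with $|\arg w|\le\frac23\pi$, and has an asymptotic expansion $1+\sum f_nw^{-2n}$ there. If $\kappa=0$, then $F(\im\tau)$ is real for large $\tau>0$. If $\kappa\ne0$, then
\begin{equation}\label{imF}
\Im F(\im\tau)=-\kappa\gamma\,\tau^{-j}\e^{-2\tau}(1+o(1))\qquad\text{as }\tau\to+\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Ch.~7, \S2]{Olver}, the functions $\e^{\mp\im z}y_\pm(z)$ have asymptotic power series in $1/z$ in the sector $|\arg z|\le\frac56\pi$. Since $q$ is even, these two series are interchanged by $z\mapsto-z$. Hence $\Theta(z)-z$ has an expansion in odd powers of $1/z$, and $\Theta$ is injective for large $z$ with $|\arg z|\le\frac34\pi$. By reversion \cite[Ch.~1, \S\S6 and 8]{Olver}, $X(w)-w$ has an expansion of the same form in a sector slightly larger than $|\arg w|\le\frac23\pi$, and this expansion may be differentiated. This proves the first assertion.

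Now let $z$ be large with $|\arg z-\frac\pi2|<\frac\pi4$. As $q$ is real and even, $\overline{y(-\bar z)}$ is a solution whenever $y(z)$ is. The solution $y_+$ is recessive in this sector, so it is determined by its leading behaviour, while $y_-$ is determined up to a multiple of $y_+$. Therefore
\[
\overline{y_+(-\bar z)}=y_+(z),\qquad \overline{y_-(-\bar z)}=y_-(z)-2\im\kappa\,y_+(z)
\]
with a constant $\kappa$. Taking $z=\im\tau$ shows that $\kappa$ is real and is given by \eqref{kappa}. Since $y_-/y_+=\e^{-2\im\Theta}$, we obtain
\[
\e^{-2\im\Theta(-\bar z)}=\overline{\e^{-2\im\Theta(z)}}+2\im\kappa .
\]
Choose $z=X(\im\tau)$ with $\tau$ large and positive. The right-hand side then equals $\e^{2\tilde\tau}$, where
\[
\tilde\tau=\tau+\tfrac12\log\left(1+2\im\kappa\e^{-2\tau}\right).
\]
Both $\Theta(-\bar z)$ and $\im\tilde\tau$ equal $\im\tau+o(1)$, so they coincide. In terms of $S(\tau)=-\im X(\im\tau)$, this is the reflection identity
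\begin{equation}\label{reflect}
\overline{S(\tau)}=S(\tilde\tau).
\end{equation}
Note that $F(\im\tau)=(S(\tau)/\tau)^\alpha S'(\tau)^{-\beta}$. If $\kappa=0$, then $S$ is real, and so is $F(\im\tau)$.

Let $\kappa\ne0$. Near the real axis, $S=\tau+\O(\tau^{-1})$, $S'=1+\O(\tau^{-2})$ and $S''=\O(\tau^{-3})$. Moreover, $\tilde\tau-\tau\sim\im\kappa\e^{-2\tau}$ and $\d\tilde\tau/\d\tau=(1+2\im\kappa\e^{-2\tau})^{-1}$. Hence \eqref{reflect} and its derivative give
\[
\frac{\overline{S(\tau)}}{S(\tau)}=1+\frac{\im\kappa}{\tau}\e^{-2\tau}(1+o(1)),\qquad
\frac{\overline{S'(\tau)}}{S'(\tau)}=1-2\im\kappa\,\e^{-2\tau}(1+o(1)).
\]
Thus $\arg S\sim-\kappa\e^{-2\tau}/(2\tau)$ and $\arg S'\sim\kappa\e^{-2\tau}$. Since $|F(\im\tau)|\to1$, formula \eqref{imF} follows.
\end{proof}

\paragraph{\textbf{Remark.}} For the cylinder functions, the proof yields $\Re X(\im\tau)\sim\frac12\cos(\pi\nu)\e^{-2\tau}$. This formula is recorded in \cite[\S4]{Nemes}, where it is credited to I.~Aniceto and to the use of alien derivatives.

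\begin{proof}[Proof of Theorem \ref{TA}]
Fix a large $\tau_0$, and apply Cauchy's formula to $F(\sqrt s)-1=\O(1/s)$ in the region $|s|>\tau_0^2$ cut along the negative axis. By the Schwarz reflection principle, the result is
\begin{equation}\label{cauchyA}
F(w)=1+\sum_{n=1}^\infty\frac{h_n}{w^{2n}}+\int_{\tau_0}^{\infty}\frac{\varphi(\tau)}{w^2+\tau^2}\,\d\tau,\qquad \varphi(\tau)=-\frac{2\tau}{\pi}\Im F(\im\tau),
\end{equation}
for $w>\tau_0$. The series is the contribution of the circle $|s|=\tau_0^2$, and therefore $h_n=\O(\tau_0^{2n})$. If $\kappa=0$, then $\varphi=0$, and the first assertion is proved.

Let $\kappa\ne0$. By \eqref{imF}, we may assume that $\varphi$ has a constant sign on $[\tau_0,+\infty)$. Put $M_n=\int_{\tau_0}^\infty\tau^{2n-2}\varphi(\tau)\d\tau$. Expanding the integrand in \eqref{cauchyA} as a finite geometric series, we find that $f_n=(-1)^{n-1}M_n+h_n$. From \eqref{imF},
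\[
M_n\sim\frac{2\kappa\gamma}{\pi}\frac{\Gamma(2n-j)}{2^{2n-j}}\qquad\text{and hence}\qquad\frac{M_n}{M_{n-1}}\sim n^2 .
\]
This proves \eqref{late}.

Suppose first that $w\ge2\tau_0$. The same expansion gives
\[
\frac{w^2+N^2}{w^2}\,w^{2N}R_N(w)=(-1)^{N-1}\int_{\tau_0}^\infty\frac{w^2+N^2}{w^2+\tau^2}\,\tau^{2N-2}\varphi(\tau)\,\d\tau+\O\left(N^2\tau_0^{2N}\right),
\]
uniformly in $w$. The error term is $o(M_N)$. The fraction in the integrand differs from $1$ by at most $|N^2\tau^{-2}-1|$. By the Cauchy--Schwarz inequality,
\[
\left(\frac1{M_N}\int_{\tau_0}^\infty\left|\frac{N^2}{\tau^2}-1\right|\tau^{2N-2}\varphi(\tau)\,\d\tau\right)^2\le\frac{N^4M_{N-2}-2N^2M_{N-1}+M_N}{M_N}\to0 .
\]
Thus \eqref{universal} holds uniformly for $w\ge2\tau_0$.

For admissible $w\le2\tau_0$, the values $X(w)$ lie in a compact subinterval of $[a,+\infty)$. Hence $X$ and $X'$ stay between positive constants, and $F(w)=\O(w^{-|\alpha|})$. Since $|f_n/f_{n-1}|\to\infty$, the last retained term dominates both $F(w)$ and the sum of all the earlier terms in \eqref{Fexp}. That is,
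\[
R_N(w)=-\frac{f_{N-1}}{w^{2N-2}}(1+o(1))
\]
uniformly in this range. As $-f_{N-1}/f_N\sim N^{-2}$ and $w$ is bounded, we again obtain \eqref{universal}.

By \eqref{late} and \eqref{universal}, for all large $N$ the remainders $R_N(w)$ and $R_{N+1}(w)$ are non-zero and have opposite signs, whatever the admissible $w$. Since $R_N-R_{N+1}=f_Nw^{-2N}$, the enveloping is strict.
\end{proof}

\section{Proof of Theorem \ref{TB}}\label{S4}

Let $Q$ denote the open quadrant $0<\arg z<\frac\pi2$. Every $G\in\mathcal S$ is analytic for $\Re z>0$, and if $G\ne0$ then $-2\arg z\le\arg G(z)<0$ in $Q$. We use the following standard converse.

\begin{lemma}\label{L41}
Let $G$ be analytic for $\Re z>0$ and real on the positive axis, with $\Im G\le0$ in $Q$. Suppose that $G(x)\sim\sum_{n\ge1}G_nx^{-2n}$ as $x\to+\infty$. Then $G\in\mathcal S$.
\end{lemma}

\begin{proof}
The function $G(\sqrt p)$ is analytic off $(-\infty,0]$ and has non-positive imaginary part in the upper half-plane. It is therefore non-increasing for $p>0$, and as it tends to $0$, it is non-negative there. By the analytic characterisation of Stieltjes functions \cite[Corollary 7.4]{SSV}, we have $G(x)=\int_{[0,\infty)}(x^2+s)^{-1}\d\mu(s)$ with $\mu\ge0$.

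Suppose that the moments of order less than $n$ are finite. The asymptotic expansion then shows that $\int s^nx^2(x^2+s)^{-1}\d\mu(s)$ has a finite limit as $x\to+\infty$. By monotone convergence, the $n$th moment is finite too.
\end{proof}

The next lemma is the core of the proof. The integral identities in it are instances of Hille's Green transform \cite{Hille}.

\begin{lemma}\label{L42}
Let $g\in\mathcal S$, $g\ne0$. Then $y_+$ and $y_-$ are analytic and have no zeros in $\Re z>0$. In $Q$ we have $|y_+|\le|y_-|$ and $\Im\omega\le0$.
\end{lemma}

\begin{proof}
Write $z=x+\im t$. Since $|z^2+s|\ge x^2$ for $s\geq0$, we have $|g(z)|\le m/x^2$, where $m$ is the total mass of the measure of $g$. Put $y_+(z)=\e^{\im z}\eta(z)$. Then $\eta$ is the solution of
\[
\eta(z)=1+\frac1{2\im}\int_0^\infty\left(1-\e^{2\im r}\right)g(z+r)\eta(z+r)\,\d r .
\]
Successive approximation shows that $\eta$ is analytic for $x>0$, with
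\begin{equation}\label{volterra}
|\eta(z)-1|\le\e^{m/x}-1,\qquad|\eta'(z)|\le\frac mx\,\e^{m/x}.
\end{equation}
Also, $y_-(z)=\overline{y_+(\bar z)}$.

We first work on horizontal lines. Fix $t>0$, and let $y=y_-+cy_+$ with a complex constant $c$ such that $|c|<\e^{2t}$. By \eqref{ode},
\[
\frac{\partial}{\partial x}\Im(\bar yy')=-|y|^2\,\Im g\ge0 .
\]
By \eqref{volterra}, $\Im(\bar yy')$ tends to $|c|^2\e^{-2t}-\e^{2t}<0$ as $x\to+\infty$. Hence it is negative for all $x>0$, and $y$ has no zero on the line. Taking $c=0$, we see that $y_-\ne0$ in $Q$. Since $c$ is arbitrary in the disc $|c|<\e^{2t}$, it also follows that $|y_+|\le\e^{-2t}|y_-|$ in $Q$.

We next work on vertical lines. Fix $x>0$ and put
\[
u(t)=y_+(x+\im t),\qquad v(t)=y_-(x+\im t)=\overline{u(-t)},\qquad p(t)=-\Im g(x+\im t).
\]
The function $p$ is odd, and it is positive for $t>0$. Both $u$ and $v$ solve $u''=q(x+\im t)u$. By \eqref{volterra}, $u$ and $u'$ decay exponentially as $t\to+\infty$, and $v$ and $v'$ do so as $t\to-\infty$. Hence, for $t>0$,
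\[
\Im(\bar uu')(t)=\int_t^\infty p|u|^2,\qquad
\Im(\bar vv')(t)=-\int_{-\infty}^tp|v|^2=\int_0^\infty p|u|^2-\int_0^tp|v|^2 .
\]
The first identity shows that $y_+\ne0$ in $Q$. On the positive axis $y_\pm\ne0$ by the Wronskian relation, and the fourth quadrant is covered by conjugation.

Finally, the Wronskian relation reads $u'/u-v'/v=-2\omega$. Taking imaginary parts, we arrive at
\[
-2\Im\omega(x+\im t)=\left(\frac1{|u(t)|^2}-\frac1{|v(t)|^2}\right)\int_t^\infty p|u|^2+\frac1{|v(t)|^2}\int_0^tp\left(|v|^2-|u|^2\right).
\]
Both terms are non-negative, because $|u|\le|v|$ on $[0,+\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
We may assume that $g\neq0$. The function $g$ has an asymptotic series in even powers of $1/z$ for $|\arg z|\le\frac\pi4$. By \cite[Theorem 12.3]{Wasow}, the functions $\e^{\mp\im z}y_\pm$ have asymptotic power series in a sector about the positive axis. As in Lemma \ref{L31}, it follows that $\omega$, $\Theta(x)/x$ and $F$ have expansions in even powers.

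Lemmas \ref{L41} and \ref{L42} now give $\omega-1\in\mathcal S$. Put $h(z)=z-\Theta(z)$. Then
\[
\frac{h(z)}z=\int_1^\infty(\omega(rz)-1)\,\d r ,
\]
so $h(z)/z\in\mathcal S$ by Lemma \ref{L41}. Since
\[
\frac{z}{z^2+s}=\frac12\left(\frac1{z+\im\sqrt s}+\frac1{z-\im\sqrt s}\right),
\]
we have $\Re h\ge0$ and $|h(z)|\le C/\Re z$ in the right half-plane.

We now invert $\Theta$. (The same inversion occurs in free convolution with a semicircle law \cite{Biane}.) Let $\Re w>0$. Any solution of $z=w+h(z)$ in the right half-plane has $\Re z\ge\Re w$. For large $L$ and $0\le\epsilon\le1$, the function $z-w-\epsilon h(z)$ has no zeros on the boundary of the region $\Re z>\frac12\Re w$, $|z|<L$. By the argument principle, $\Theta(z)=w$ has exactly one solution $z=X(w)$ in the right half-plane, and it is simple. Thus $X$ is analytic for $\Re w>0$, and it is real for $w>0$ by uniqueness. In particular, every $w>0$ is admissible.

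Because $\Theta$ is real on the positive axis, $X(w)$ is not real when $w\in Q$. Since $X'>0$ on the positive axis, $X$ maps $Q$ into $Q$. For $w\in Q$, the quotient $w/X=1-h(X)/X$ has non-negative imaginary part, and so
\[
0<\arg X\le\arg w .
\]
Furthermore, $1/X'=\omega(X)$ has its argument in $[-2\arg X,0]$. For $0\le\alpha\le2$ and $0\le\beta\le1$, we conclude that
\[
0\le-\arg F_{\alpha,\beta}(w)\le\alpha(\arg w-\arg X)+2\beta\arg X\le2\arg w<\pi .
\]
Hence Lemma \ref{L41} applies to $F_{\alpha,\beta}-1$ and to $1-1/F_{\alpha,\beta}=1-F_{-\alpha,-\beta}$.

For a function in $\mathcal S$ with measure $\mu$, the $N$th coefficient and the $N$th remainder are
\begin{equation}\label{stieltjesrem}
(-1)^{N-1}\int s^{N-1}\d\mu(s)\qquad\text{and}\qquad\frac{(-1)^{N-1}}{w^{2N}}\int\frac{s^{N-1}}{1+s/w^2}\,\d\mu(s).
\end{equation}
This gives the enveloping property. It also gives \eqref{complexbound}, since $|1+s/w^2|$ is at least $1$ in the first case of \eqref{complexbound} and at least $|\sin(2\arg w)|$ in the second.

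For the converse, let $\omega_\lambda$ correspond to the coefficient $1+\lambda^{-2}g(x/\lambda)$, and fix $x>0$. We apply the Liouville--Green theorem \cite[Ch.~6, Theorem 2.2]{Olver} to $y''+(\lambda^2+g)y=0$ on $[x,+\infty)$. The variation of its error-control function is
\[
\int_x^\infty(\lambda^2+g)^{-1/4}\left|\left((\lambda^2+g)^{-1/4}\right)''\right|=\O(\lambda^{-3})
\]
as $\lambda\to+\infty$. Consequently $\omega_\lambda(\lambda x)=(1+\lambda^{-2}g(x))^{1/2}(1+\O(\lambda^{-3}))$, and so
\[
2\lambda^2(\omega_\lambda(\lambda x)-1)\to g(x).
\]
A pointwise limit of Stieltjes functions is a Stieltjes function \cite[Theorem 2.2]{SSV}. Therefore $g$ satisfies the hypotheses of Lemma \ref{L41}.
\end{proof}

\section{Proof of Theorem \ref{TC}}\label{S5}

The assertion about $V$ is now immediate. We have $g=\frac5{36}x^{-2}\in\mathcal S$, so $F^{(1/3)}_{1/6,1/2}-1\in\mathcal S$ by Theorem \ref{TB}. Since $\kappa=\frac12$, formula \eqref{late} shows that the representing measure is not concentrated at $0$. By \eqref{stieltjesrem}, the enveloping is strict.

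For $U$ and $W$ we have $g=-\frac7{36}x^{-2}\notin\mathcal S$, and a different argument is needed. Throughout the section,
\[
w=\tfrac23t,\qquad b=\frac\pi8,\qquad B=b^2,\qquad \zeta=\e^{-\pi\im/3}z,
\]
and
\[
\Psi(z)=\Theta^{(2/3)}\left(\tfrac23z^{3/2}\right),\qquad v(\zeta)=-\Ai'(\zeta),\qquad P(\zeta)=-\frac{\Bi'(\zeta)}{\Ai'(\zeta)}.
\]
Thus $U(t)$ is the solution $z$ of $\Psi(z)=w$. We also put $v_0=v(0)=0.25881\ldots$, and note that $P(0)=\sqrt3$.

Differentiation of \cite[Eq.~9.2.11]{DLMF} gives
\begin{equation}\label{connection}
\Ai'\left(x\e^{2\pi\im/3}\right)=\tfrac12\e^{-\pi\im/3}\left(\Ai'(x)-\im\Bi'(x)\right).
\end{equation}
Take $x=-z$ with $z>0$, and use \eqref{airybessel}. We find that
\[
v(\zeta)=\tfrac12\left|\Bi'(-z)+\im\Ai'(-z)\right|\e^{\im(\Psi(z)-\pi/12)}.
\]
Hence $\e^{2\im(\Psi-\pi/12)}=\Ai'(\e^{-\pi\im/3}z)/\Ai'(\e^{\pi\im/3}z)$. All zeros of $\Ai'$ are negative, so $\Psi$ is analytic for $|\arg z|<\frac23\pi$ and continuous at $0$, with $\Psi(0)=\frac\pi{12}$. Using \eqref{connection} with $x=\zeta$, and the Wronskian, we obtain in this sector
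\begin{equation}\label{PsiP}
P(\zeta)=\im+2\e^{-2\im\Psi(z)},\qquad \frac{\d P}{\d\zeta}=\frac{\zeta}{\pi v(\zeta)^2}.
\end{equation}
In particular, $\Psi'(z)\ne0$ for $z\ne0$. The functions to be studied are
\begin{equation}\label{Phis}
\Phi_U(t)=t^{-2/3}U(t)=t^{-2/3}\e^{\pi\im/3}\zeta,\qquad
\Phi_W(t)=\sqrt\pi\,t^{1/6}W(t)=\frac{t^{1/6}\e^{\im(w-\pi/12)}}{2\sqrt\pi\,v(\zeta)},
\end{equation}
where $\zeta=\e^{-\pi\im/3}U(t)$. To continue them up to the imaginary axis, we invert $P$ on the half-strip
\[
\Sigma=\{\rho+\im\eta:\ \rho>\sqrt3,\ 0\le\eta\le1\}.
\]

\begin{lemma}\label{L51}
The inverse of $P:(0,+\infty)\to(\sqrt3,+\infty)$ extends analytically to a function $\zeta=\zeta(P)$ on $\Sigma$. If $\Im P>0$, then
\begin{equation}\label{args}
0<\arg\zeta<\frac\pi4,\qquad-\frac1{2\sqrt3}\le\arg v(\zeta)<0 .
\end{equation}
Throughout $\Sigma$,
\begin{equation}\label{lipschitz}
|\zeta|^2\le2\pi v_0^2\,|P-\sqrt3|,\qquad\left|\log\frac{v(\zeta)}{v_0}\right|\le\frac{|P-\sqrt3|}{2\sqrt3}.
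\end{equation}
\end{lemma}

\begin{proof}
Regard $v$, $P$ and $A=\Ai(\zeta)$ as functions of $\chi=\frac12\zeta^2$ in the half-plane $\Re\chi>0$. Then
\[
v_\chi=-A,\qquad v_{\chi\chi}=\frac v\zeta,\qquad P_\chi=\frac1{\pi v^2}.
\]
By \cite[Eqs.~9.6.1 and 10.32.8]{DLMF}, $A$ is a positive multiple of
\[
\int_1^\infty\exp\left(-\tfrac23\zeta^{3/2}r\right)(r^2-1)^{-5/6}\,\d r .
\]
Since $\Re(\chi^{3/4})\ge(\Re\chi)^{3/4}$, we have $|A(\chi)|\le A(\Re\chi)\le\Ai(0)$. From $v(\chi)=\int_0^\infty A(\chi+r)\d r$ we then get $|v|\le v_0$. Therefore
\begin{equation}\label{vA}
|v|\le v_0,\qquad\pi|vv_\chi|\le\pi v_0\Ai(0)=\frac1{2\sqrt3}.
\end{equation}
Integration along the ray $\chi+r$, $r>0$, gives
\[
-\Re(\bar vv_\chi)=\int_0^\infty\left(|v_\chi|^2+|v|^2\,\Re\frac1\zeta\right)\d r>0 .
\]
Thus $\Re(v_\chi/v)<0$, which means that $\arg v$ decreases as $\Im\chi$ increases. Consequently, $\arg v<0$ for $\chi\in Q$.

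Given $\rho>\sqrt3$, start at the point $\chi>0$ where $P=\rho$, and solve $\d\chi/\d\eta=\im\pi v^2$. Along the solution, $P=\rho+\im\eta$. As long as $\Re\chi>0$ and $0<\eta\le1$, we have $|\arg v|\le1/(2\sqrt3)<\frac\pi4$ by \eqref{vA}. Hence $\Im\chi$ increases, so that $\chi\in Q$ and $\arg v<0$. But then $\Re\chi$ increases as well. The speed is at most $\pi v_0^2$, so the solution exists for $0\le\eta\le1$ and satisfies \eqref{args}.

We have constructed a continuous inverse of $P$ on $\Sigma$. It is analytic because $P_\chi\ne0$. By \eqref{vA}, $|\d\chi/\d P|\le\pi v_0^2$ and $|\d\log v/\d P|\le1/(2\sqrt3)$. Since $\Sigma$ is convex, and $\chi\to0$ as $P$ decreases to $\sqrt3$, the bounds \eqref{lipschitz} follow.
\end{proof}

\begin{lemma}\label{L52}
For $\Phi=\Phi_U$ and $\Phi=\Phi_W$ there are real measures $\mu=\mu_U$ and $\mu=\mu_W$ on $[-B,+\infty)$, with finite moments of all orders, such that
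\begin{equation}\label{cauchyC}
\Phi(t)=1-\int_{-B}^\infty\frac{\d\mu(s)}{t^2+s},\qquad t>b .
\end{equation}
The measure $\mu_U$ is non-negative, and $\mu_U([-B,0])<0.056$. The measure $\mu_W$ is non-negative on $[0,+\infty)$, and its total variation on $[-B,0]$ is less than $0.006$.
\end{lemma}

\begin{proof}
We first continue $\Psi^{-1}$ to the closed quadrant $\overline Q$ of the $w$-plane. The function $\Psi$ maps $[0,+\infty)$ bijectively onto $[\frac\pi{12},+\infty)$. By \eqref{PsiP}, it maps the ray $\arg z=\frac\pi3$, on which $\zeta\ge0$, bijectively onto the curve
\[
\mathcal G=\left\{\xi+\im\tau:\ \tau\ge0,\ 0<\xi\le\tfrac\pi{12},\ 2\e^{2\tau}\sin(2\xi)=1\right\}.
\]
Moreover, $\Psi(z)=\frac23z^{3/2}+o(1)$ at infinity in the sector $0\le\arg z\le\frac\pi3$. By the argument principle, $\Psi$ maps this sector homeomorphically onto the part of $\overline Q$ lying on or to the right of $\mathcal G$.

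The part lying on or to the left of $\mathcal G$ is
\[
E=\left\{\xi+\im\tau:\ \tau\ge0,\ 0\le\xi\le\tfrac\pi{12},\ 2\e^{2\tau}\sin(2\xi)\le1\right\}.
\]
If $w\in E$ and $w\ne\frac\pi{12}$, then $\im+2\e^{-2\im w}\in\Sigma$, and we put
\[
z=\e^{\pi\im/3}\,\zeta\left(\im+2\e^{-2\im w}\right).
\]
By \eqref{args}, $\frac\pi3\le\arg z<\frac7{12}\pi$. By \eqref{PsiP}, $\Psi(z)-w$ is an integer multiple of $\pi$. It vanishes on $\mathcal G$, and hence on all of $E$. By \eqref{lipschitz}, $z\to0$ as $w\to\frac\pi{12}$.

Together, the two pieces form a continuous right inverse of $\Psi$ on $\overline Q$. It is analytic in $Q$, since $\Psi'\ne0$. By \eqref{Phis} and Schwarz reflection, $\Phi(\sqrt p)$ is analytic in the $p$-plane cut along $(-\infty,B]$. Its boundary values are continuous except at $p=0$, where it is $\O(|p|^{-1/3})$. By Lemma \ref{L31}, it equals $1+\O(1/p)$ at infinity, and its imaginary part on the cut decays exponentially in $|p|^{1/2}$. Cauchy's formula now yields \eqref{cauchyC} with
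\[
\d\mu(s)=\frac1\pi\Im\Phi\left(\sqrt{-s}\right)\d s ,
\]
the boundary values being taken from $Q$.

If $s>0$, then $t=\sqrt{-s}=\im|t|$ and $\Im P=1$. By \eqref{Phis},
\[
\Phi_U=|t|^{-2/3}\zeta,\qquad\Phi_W=\frac{|t|^{1/6}\e^{-|w|}}{2\sqrt\pi\,v(\zeta)} .
\]
Both have positive imaginary part, by \eqref{args}.

If $-B<s<0$, then $0<t<b$ and $|\d s|=2t\,\d t$. Here
\[
|P-\sqrt3|=2\left|\e^{-2\im w}-\e^{-\pi\im/6}\right|\le\tfrac83(b-t).
\]
By \eqref{args}, $\Im\Phi_U>0$, and by \eqref{lipschitz}, $|\zeta|\le1.06\,(b-t)^{1/2}$. Therefore
\[
\mu_U([-B,0])\le\frac{2.12}{\pi}\int_0^bt^{1/3}(b-t)^{1/2}\,\d t=\frac{2.12}\pi\,b^{11/6}\,\frac{\Gamma(\frac43)\Gamma(\frac32)}{\Gamma(\frac{17}6)}<0.056 .
\]
Again by \eqref{lipschitz}, $|\log(v/v_0)|\le0.77\,(b-t)<0.303$. Hence $|v|>0.19$ and $|\Phi_W|<1.3$. Also,
\[
\arg\Phi_W=-\tfrac23(b-t)-\arg v,\qquad0<-\arg v\le0.77\,(b-t),
\]
so that $|\arg\Phi_W|\le\frac23(b-t)$. The total variation of $\mu_W$ on $[-B,0]$ is therefore at most
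\[
\frac{1.3}{\pi}\int_0^b\tfrac23(b-t)\,2t\,\d t=\frac{2.6\,b^3}{9\pi}<0.006 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
It remains to treat $U$ and $W$. Let $m_n=\int s^n\d\mu(s)$. By \eqref{cauchyC}, the coefficient of $t^{-2N}$ in the expansion of $\Phi$ is $(-1)^Nm_{N-1}$, and the $N$th remainder is
\[
\frac{(-1)^N}{t^{2N}}I_{N-1}(t),\qquad\text{where}\qquad I_n(t)=\int_{-B}^\infty\frac{s^n}{1+s/t^2}\,\d\mu(s).
\]
It suffices to prove that $I_n(t)>0$ for all $n\ge0$ and all $t\ge\frac38\pi$, that is, for $t^2\ge9B$. Consecutive remainders then have opposite signs, which is equivalent to strict enveloping.

We have $B<0.1543$ and $9B>1.387$. Put $\epsilon=0.056$ for $U$ and $\epsilon=0.006$ for $W$. The moments $m_0$, $m_1$, $m_2$ are the absolute values of the coefficients displayed in \eqref{Uexp} and \eqref{Wexp}:
\[
\begin{array}{c|ccc}
 & m_0 & m_1 & m_2\\ \hline
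U & 0.14583\ldots & 0.12152\ldots & 0.87395\ldots\\
W & 0.07291\ldots & 0.27229\ldots & 3.17965\ldots
\end{array}
\]
The interval $[-B,0]$ contributes at most $\frac98\epsilon B^n$ to $I_n$ in absolute value.

Let $n\ge1$, and put $p_i=\int_B^\infty s^i\d\mu(s)$. By the Cauchy--Schwarz inequality, the half-line $[0,+\infty)$ contributes at least
\[
B^{n-1}\int_B^\infty\frac{s\,\d\mu(s)}{1+s/(9B)}\ge B^{n-1}K,\qquad K=\frac{p_1^2}{p_1+p_2/(9B)} .
\]
So it is enough to check that $K>\frac98\epsilon B$. Note that $K$ increases with $p_1$ and decreases with $p_2$.

For $U$, the measure is non-negative, so $p_1\ge m_1-Bm_0>0.099$ and $p_2\le m_2<0.874$. Thus $K>0.013$, whereas $\frac98\epsilon B<0.0098$.

For $W$, we have $p_1\ge m_1-B(m_0+2\epsilon)>0.259$ and $p_2\le m_2+\epsilon B^2<3.18$. Thus $K>0.026$, whereas $\frac98\epsilon B<0.0011$.

Finally, let $n=0$. For $U$, the integrand and the measure are both positive. For $W$, put $r_i=\int_0^\infty s^i\d\mu(s)$. Then $r_0\ge m_0-\epsilon>0.066$ and $r_1\le m_1+\epsilon B<0.274$. The half-line $[0,+\infty)$ contributes at least
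\[
\frac{r_0^2}{r_0+r_1/(9B)}>0.016>\tfrac98\epsilon ,
\]
and so $I_0(t)>0$.
\end{proof}

\section{Discussion}\label{S6}

We have shown that a divergent expansion of McMahon's type always envelops at high orders when the equation is even and analytic at infinity, and that it envelops at all orders when $q-1\in\mathcal S$. Together with \cite{Nemes}, Theorem \ref{T3} establishes the enveloping property for all eight Airy sequences considered by Fabijonas and Olver.

Theorem \ref{TA} also explains why sign patterns of coefficients are a reliable guide. Suppose that $\kappa\ne0$ and that $f_1,f_2,\ldots$ are non-zero and alternate in sign. For each of the finitely many orders $N<N_0$ we have $R_N(w)\sim f_Nw^{-2N}$ as $w\to+\infty$. Hence the expansion envelops at \emph{every} order for all sufficiently large $w$.

When the measure of $g\in\mathcal S$ has compact support, Theorems \ref{TA} and \ref{TB} both apply, and $f_n=\O((2n)!)$. The moment problem for the functions $F_{\alpha,\beta}-1$ of Theorem \ref{TB} then satisfies Carleman's condition. The associated Stieltjes continued fraction therefore converges to $F_{\alpha,\beta}(w)-1$ for every $w>0$ \cite{Wall}. In this way the divergent series recovers the zeros and slopes exactly. This applies in particular to $T$ and $V$.

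Equations of other ranks are covered when they have the corresponding symmetry. If $q(x)=x^d(1+\sum_{n\geq1}q_nx^{-n(d+2)})$ with $d>-2$, the Liouville transformation to the variable $\frac2{d+2}x^{(d+2)/2}$ leads to an equation of the form in Theorem \ref{T1}. The zeros and slopes are then expressed through suitable functions $F_{\alpha,\beta}$, as in \eqref{TUVW}.

Three limitations should be stated. First, we give no explicit value of $N_0$ in Theorem \ref{TA}; this would require quantitative information about $X$ at finite $w$, of the kind obtained in Section \ref{S5}. Second, the converse in Theorem \ref{TB} concerns the Stieltjes representation of $\omega$. We do not claim that $g\in\mathcal S$ is necessary for the zeros alone to be enveloped. Third, evenness is essential to the identity \eqref{reflect}, so equations such as the Coulomb wave equation are not covered.

\appendix
\section{}

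We indicate how the coefficients can be computed. The product $Y=y_+y_-=1/\omega$ satisfies $Y'''+4qY'+2q'Y=0$. Substituting $Y\sim\sum_{n\geq0}Y_nx^{-2n}$, we obtain $Y_0=1$ and
\[
Y_n=-\frac{(n-1)(2n-1)}2\,Y_{n-1}-\frac1{2n}\sum_{i=1}^n(2n-i)\,q_iY_{n-i},\qquad n\ge1 .
\]
The equation $X'(w)=Y(X(w))$ then determines the $c_n$ one after another, and the $f_n$ follow by taking powers. For $q=1-\frac7{36}x^{-2}$, the result is
\[
X(w)\sim w-\frac{7}{72w}+\frac{1169}{31104w^3}-\frac{1301573}{11197440w^5}+\cdots .
\]
With \eqref{TUVW}, this reproduces the coefficients in \eqref{Uexp} and \eqref{Wexp} that were used in Section \ref{S5}.

\end{document}
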